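\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[subsection]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{defi}[theo]{Definition}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}
\newtheorem{ex}[theo]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Qb}{\bar{\Q}_p}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Fl}{\mathcal{F}}
\newcommand{\e}{\overline{e}}
\newcommand{\Gal}{\operatorname{Gal}}
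\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Nm}{\operatorname{Nm}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\mua}{\mu_{\mathrm{aut}}}
\newcommand{\cyc}{\chi_{\mathrm{cycl}}}

\title[The locus with a given reduction as the preimage of a disk]
{On the locus of crystalline representations with a given reduction
as the preimage of a disk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Rozensztajn proved that the values of $a_p$ for which the crystalline
representation $V_{k,a_p}$ has a prescribed reduction modulo $p$ form a
finite union of open disks with holes, whose complexity is bounded by a
Hilbert--Samuel multiplicity. We give a short proof, by showing that this
locus is the preimage of the open unit disk under a rational function
whose degree is that multiplicity. The proof covers all the Galois types
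that she considers, and also yields her finite determination results.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Fix a prime $p$, an integer $k\geq 2$, and a continuous representation
$\bar\rho:G_{\Q_p}\to\GL_2(\F)$ with only scalar endomorphisms, where $\F$
is a finite extension of $\F_p$. For $a\in\bar\Z_p$, let $V_{k,a}$ be the
indecomposable crystalline representation with Hodge--Tate weights
$(0,k-1)$ such that the Frobenius of $D_{\mathrm{cris}}(V_{k,a}^*)$ has
characteristic polynomial $Y^2-aY+p^{k-1}$. Two objects record the lifts of
$\bar\rho$ in this family. One is Kisin's deformation ring $R(k,\bar\rho)$
\cite{Kis08}. The other is the set $X(k,\bar\rho)$ of those $a$ for which
some stable lattice of $V_{k,a}$ reduces to $\bar\rho$.

These objects are compared by Rozensztajn in \cite{Roz20}. Following her,
call a subset of $\Qb$ standard if it is a finite disjoint union of open
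disks, each deprived of finitely many closed disks. Its complexity is the
number of disks involved, counted with certain arithmetic weights. The
purpose of this article is to give a simpler proof of her three theorems.

\begin{thmx}[Theorem \ref{main}]\label{A}
The locus $X(k,\bar\rho)$ is standard, and the bounded analytic functions
on it form the ring $R(k,\bar\rho)[1/p]$.
\end{thmx}

\begin{thmx}[Theorem \ref{main}]\label{B}
The complexity of $X(k,\bar\rho)$ is at most the Hilbert--Samuel
multiplicity of $R(k,\bar\rho)/p$.
\end{thmx}

The Breuil--M\'ezard formula makes this bound explicit. When $\bar\rho$ is
irreducible, and more generally when it is nice in the sense of Paragraph
\ref{crys}, this leads to:

\begin{thmx}[Theorem \ref{finite}]\label{C}
The semi-simplified reductions of finitely many of the $V_{k,a}$ suffice to
determine $X(k,\bar\rho)$.
\end{thmx}

Our starting point is a formula for the locus. Let $d$ be the multiplicity
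in Theorem \ref{B}. After an unramified extension of scalars, Noether
normalization makes the deformation space a cover of degree $d$ of the open
disk $|T|<1$. Expand in powers of $T$ the characteristic polynomial of the
function $a_p$ for this cover:
\[
\Phi(T,Y)=c_0(Y)+c_1(Y)T+c_2(Y)T^2+\cdots .
\]
A number $a$ is a value of $a_p$ exactly when $\Phi(T,a)$ has a zero in the
disk. As $a_p$ is injective, there is never more than one zero, so the
first two coefficients decide whether there is one. Hence
\[
X(k,\bar\rho)=\{a,\ |f(a)|<1\},\qquad f=c_0/c_1,\qquad \deg f=d .
\]
It remains to study sets of this form, which is elementary. They are
standard, and the complexity of a standard set is the least degree of a
rational function defining it (Theorem \ref{mindeg}). A resultant shows
that two of them which differ do so at a point of small degree (Theorem
\ref{separate}). The same argument applies to the other Galois types of
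\cite{Roz20}, and we write it in that generality.

In \cite{Roz20}, Theorem \ref{A} is deduced from the theory of
quasi-affinoid spaces of Lipshitz and Robinson. Theorem \ref{B} comes from
explicit descriptions of rings of functions and an additivity theorem for
multiplicities, and Theorem \ref{C} from an algorithm that finds the disks
one by one. None of this is needed here, and we rely on no result proved in
\cite{Roz20}. We keep the same outside inputs: the basic properties of the
deformation rings, $p$-adic Hodge theory in families, and de Jong's theorem
on bounded functions. The Breuil--M\'ezard formula and the local constancy
theorems of \cite{Ber,BLZ} serve only to make constants explicit.

Besides \cite{Roz20}, from which we take the definitions and the choice of
parameters, the closest work is that of Colmez, Dospinescu and Nizio\l\
\cite{CDN}. They obtain a statement like Theorem \ref{A} for supercuspidal
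types from the $p$-adic Langlands correspondence. Several of our tools are
also known. Lemma \ref{average} is a case of a conjecture of Benedetto
\cite{Ben}, treated for $p=2$ in \cite{Roz20} and proved by Faber
\cite{Fab}; we include a short argument for $p$-adic fields. The expansion
used in Proposition \ref{disk} is the method of key polynomials and minimal
pairs \cite{Mac,APZ}. Section \ref{mult} is the classical theory of
reductions of ideals \cite[\S 14]{Mat}. The shape of the preimage of a disk
under a rational map is familiar in non-archimedean dynamics
\cite[Chapter 9]{BR}, and a complex analogue of the description by
$|f|<1$ appears in \cite{JT}.

\subsection*{Plan of the article}

Sections \ref{disks} and \ref{mult} are preliminary, and deal with a single
disk and with Noether normalization. The rational function is constructed
in Section \ref{curves}. Section \ref{complexity} relates its degree to the
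complexity. The theorems on deformation rings are deduced in Section
\ref{appl}, using a parameter whose construction is postponed to Section
\ref{param}.

\subsection*{Notation}

The letter $E$ denotes a finite extension of $\Q_p$ in $\Qb$, with ring of
integers $\OO_E$, maximal ideal $\mathfrak m_E=(\pi_E)$, residue field
$k_E$ and absolute Galois group $G_E$. A subset of $\PP^1(\Qb)$ is
\emph{defined over $E$} if it is stable under $G_E$. The cyclotomic
character is $\cyc$, and $\omega$ is its reduction.

A \emph{disk} is a subset $D(a,r)^-=\{|x-a|<r\}$ (open) or
$D(a,r)^+=\{|x-a|\leq r\}$ (closed) of $\Qb$, with $r\in p^\Q$. The rigid
open unit disk is $\D$, with coordinate $T$. For a rigid space $\X$ over
$E$, we write $\A_E(\X)$ for the ring of bounded analytic functions and
$\A^0_E(\X)$ for the ring of those bounded by $1$.

For $f\in\Qb(Y)$ we put
\[
\Omega(f)=\{x\in\PP^1(\Qb),\ |f(x)|<1\},
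\]
with $|\infty|=+\infty$. If $f\in E(Y)$, we also view $\Omega(f)$ as the
admissible open subset $f^{-1}(\D)$ of $\PP^1_E$. The degree of $f$ is its
number of poles on $\PP^1$, so that $\deg(f+g)\leq\deg f+\deg g$. Zeros and
poles are always counted with multiplicity.

\section{Disks and rational functions over the base field}\label{disks}

\subsection{Preliminaries}

Let $D$ be a disk with center $a$ and radius $r$. For a nonzero polynomial
$P=\sum b_i(Y-a)^i$, let $|P|_D=\max|b_i|r^i$, and let $n_D(P)$ be the
number of roots of $P$ in $D$. By the theory of Newton polygons, $n_D(P)$
is the first index at which the maximum is attained if $D$ is open, and the
last one if $D$ is closed. Both quantities extend to rational functions:
for $f=c\prod_b(Y-b)^{m_b}$,
\begin{equation}\label{gauss}
|f|_D=|c|\prod_b\max(r,|a-b|)^{m_b},\qquad n_D(f)=\sum_{b\in D}m_b .
\end{equation}

Put $U_D=D$ if $D$ is open, and $U_D=\PP^1(\Qb)\setminus D$ if $D$ is
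closed. The sets $U_D$ are the images of $D(0,1)^-$ under homographies. If
$U_D=h(D(0,1)^-)$, then $|f|_D$ is the Gauss norm of $f\circ h$, and
$n_D(f)$ is up to sign the degree of the divisor of $f$ on $U_D$. So
$|f|_D$ and $|n_D(f)|$, as functions of $(f,U_D)$, do not depend on the
coordinate on $\PP^1$.

\subsection{The weight of a disk}

\begin{defi}[{\cite[\S 4.3]{Roz20}}]
Let $F$ be the fixed field of the stabilizer of $D$ in $G_E$, and let $s$
be the least ramification index of $F(b)/F$ for $b\in D$. Put
$\Gamma=|F^\times|^{1/s}$, and let $t\geq1$ be the least integer with
$r^{st}\in\Gamma$. The weight of $D$ is $\gamma_E(D)=st$.
\end{defi}

The weight is constant on $G_E$-orbits. It involves only value groups, so
it does not change when $E$ is replaced by a finite unramified extension.

\begin{lemm}\label{average}
Some monic polynomial $\mu\in F[Y]$ of degree $s$ has all its roots in $D$.
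\end{lemm}

\begin{proof}
Take $b\in D$ with $e_{F(b)/F}=s$. Let $K/F$ be the maximal unramified
subextension of $F(b)$, and $\nu$ the minimal polynomial of $b$ over $K$.
It has degree $s$, and the roots of $\sigma\nu$ lie in $D$ for all
$\sigma\in\Gal(K/F)$. A monic polynomial $P$ of degree $s$ has all its
roots in $D$ if and only if $|P-(Y-b)^s|_D<r^s$ (or $\leq r^s$, if $D$ is
closed). This condition is preserved by linear combinations with integral
coefficients of sum $1$. So we can take
$\mu=\sum_\sigma\sigma(\theta\nu)$, where $\theta\in\OO_K$ has trace $1$.
\end{proof}

\begin{prop}\label{disk}
\begin{enumerate}
\item If $f\in E(Y)$ and $|f|_D=1$, then $\gamma_E(D)$ divides $n_D(f)$.
\item There is $f_D\in F(Y)$ of degree $\gamma_E(D)$ with
$\Omega(f_D)=U_D$.
\end{enumerate}
\end{prop}

\begin{proof}
Take for center $a$ a root of $\mu$. As
$s\leq e_{F(a)/F}\leq[F(a):F]\leq s$, the field $F(a)$ has degree $s$ over
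$F$ and value group $\Gamma$. We have $|\mu|_D=r^s$ and $n_D(\mu)=s$. A
nonzero $Q\in F[Y]$ of degree $<s$ has no root in $D$, so $n_D(Q)=0$ and
$|Q|_D=|Q(a)|\in\Gamma$.

(1) Write a nonzero $P\in F[Y]$ as $\sum_jQ_j\mu^j$ with $\deg Q_j<s$. A
nonzero term $Q_j\mu^j$ has $sj$ roots in $D$, and its norm lies in
$r^{sj}\Gamma$. Among the terms of largest norm, take the first if $D$ is
open and the last if $D$ is closed. Its coefficient of $(Y-a)^{sj}$ is
strictly larger in absolute value than that of every other term, and $P$
has the same norm and the same $n_D$ as this term. Thus $n_D(P)\in s\Z$ and
$|P|_D\in r^{n_D(P)}\Gamma$. These two properties pass to quotients. So
$n_D(f)=sj$ for an integer $j$ with $r^{sj}\in\Gamma$, and $t$ divides $j$.

(2) Choose $Q\in F[Y]$ of degree $<s$ with $|Q(a)|=r^{st}$, and let
$g=\mu^t/Q$, of degree $st$. On $D$ we have $|g|<1$ if $D$ is open, and
$|g|\leq1$ if $D$ is closed. For $x\notin D$ with $|x-a|=\varrho$, we have
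$|\mu(x)|=\varrho^s$ and $|Q(x)|\leq r^{st}(\varrho/r)^{s-1}$, so that
$|g(x)|\geq\varrho/r$. Finally $g(\infty)=\infty$. We take $f_D=g$ if $D$
is open, and $f_D=1/g$ if $D$ is closed.
\end{proof}

\section{Hilbert--Samuel multiplicities as degrees}\label{mult}

\subsection{Curve algebras}\label{curvealg}

\begin{defi}
A curve algebra is a nonzero flat $\OO_E$-algebra $R$ which is a finite
product of complete noetherian local rings with finite residue fields, and
such that $R[1/p]$ is regular of pure dimension $1$.
\end{defi}

The ring $\bar R=R/\pi_E$ then has dimension $1$. With $J$ its Jacobson
radical, we put
\[
\e(R)=\dim_{k_E}J^n/J^{n+1}\qquad(n\gg0).
\]
If $R$ is local with residue field $k_E$, this is the Hilbert--Samuel
multiplicity $e(R/\pi_E)$. It is unchanged by a finite unramified extension
of scalars.

The generic fiber $\X$ of $R$, in the sense of \cite[\S 7]{dJ}, is a smooth
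rigid curve. The integral closure $R^0$ of $R$ in $R[1/p]$ is finite over
$R$, so it is a curve algebra with the same generic fiber. As $R^0$ is flat
and normal, de Jong's theorem \cite[Theorem 7.4.1]{dJ} gives
\begin{equation}\label{dejong}
R^0=\A_E^0(\X),\qquad R[1/p]=\A_E(\X).
\end{equation}

\subsection{Finite maps to the unit disk}

\begin{lemm}\label{rank}
Let $z$ be an element of the Jacobson radical of $R$ such that
$R/(\pi_E,z)$ is finite. Then $z:\X\to\D$ is finite and flat, of degree
$\dim_{k_E}J^n/zJ^n$ for $n\gg0$. In particular its degree is at least
$\e(R)$.
\end{lemm}

\begin{proof}
By completeness, $T\mapsto z$ makes $R$ a finite module over
$\Lambda=\OO_E[[T]]$. The ring $R[1/p]$ is a product of domains of
dimension $1$, so it has no torsion over the principal ideal domain
$\Lambda[1/p]$. It is therefore free of some rank $d$, and $\X\to\D$ is
finite flat of degree $d$.

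As $R$ has no $\pi_E$-torsion, $R\otimes_\Lambda\Lambda_{(\pi_E)}$ is free
of rank $d$ over the discrete valuation ring $\Lambda_{(\pi_E)}$. So
$\bar R$ has rank $d$ over $k_E[[T]]$, and so has its submodule $J^n$,
which has finite index. The torsion of $\bar R$ is finite and
$\bigcap_nJ^n=0$, so $J^n$ is free for large $n$. Then $J^n/zJ^n$ has
dimension $d$, and it surjects onto $J^n/J^{n+1}$.
\end{proof}

\begin{prop}\label{noether}
After a finite unramified extension of scalars, there is a finite flat map
$z:\X\to\D$ of degree $\e(R)$.
\end{prop}

\begin{proof}
Let $G=\bigoplus_nJ^n/J^{n+1}$. It has dimension $1$, so
$\operatorname{Proj}G$ has finitely many geometric points. The elements of
$G_1\otimes_{k_E}\bar\F_p$ that vanish at one given point form a proper
subspace. Hence, after a finite unramified extension, some $z\in J$ has a
class in $G_1$ that vanishes at none of them. Then $G/zG$ is zero in large
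degrees, so $zJ^n=J^{n+1}$ for $n\gg0$ by Nakayama's lemma. Lift $z$ to $R$
and apply Lemma \ref{rank}.
\end{proof}

\section{Rigid curves that inject into the projective line}\label{curves}

\subsection{Power series with at most one zero}

\begin{lemm}\label{onezero}
Let $\sum_ic_iT^i$ be a nonzero analytic function on $\D$ with at most one
zero. Then $(c_0,c_1)\neq(0,0)$, and for $r<1$ the function has a zero in
$D(0,r)^+$ if and only if $|c_0|\leq r|c_1|$.
\end{lemm}

\begin{proof}
The number of zeros in $D(0,r)^+$ is the last index $i$ at which $|c_i|r^i$
is maximal. By assumption this index is $0$ or $1$.
\end{proof}

\subsection{The equation of the image}

\begin{theo}\label{image}
Let $\X$ be a smooth rigid curve over $E$, and $z:\X\to\D$ a finite flat
map of degree $d\geq1$. Let $\lambda:\X\to\PP^1_E$ be an analytic map that
is injective on $\Qb$-points. Then there is $f\in E(Y)$ of degree $d$ such
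that $\lambda$ is an isomorphism from $\X$ onto $\Omega(f)$.
\end{theo}

\begin{proof}
We are in characteristic $0$, so near any point, over a finite extension
and in suitable coordinates, $\lambda$ is $w\mapsto w^n$. Injectivity
forces $n=1$. Thus $\lambda$ is \'etale.

For $a\in\PP^1(\Qb)$, define a divisor $\delta_a$ on $\D$ by
$\delta_a=[z(x)]$ if $a=\lambda(x)$, and $\delta_a=0$ if $a$ is not a value
of $\lambda$. If $\lambda$ has a pole $x_\infty$, this pole is unique,
hence rational over $E$, and we put $h=T-z(x_\infty)$. Otherwise we put
$h=1$. Let $\Nm$ be the norm for the map $z$, and set
\[
\Phi(T,Y)=h(T)\,\Nm(Y-\lambda).
\]
This is a polynomial of degree $d$ in $Y$ with coefficients in
$\OO(\D)[1/h]$. For $a\in\Qb$, the divisor of $\Nm(a-\lambda)$ is the
direct image by $z$ of the divisor of $a-\lambda$, that is,
$\delta_a-\delta_\infty$. So $\Phi(T,a)$ is analytic on $\D$, with divisor
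$\delta_a$. Interpolating at $d+1$ points $a\in E$, we see that the
coefficients of $\Phi$ are analytic. We can therefore write
\[
\Phi(T,Y)=\sum_{i\geq0}c_i(Y)T^i,\qquad c_i\in E[Y],\quad\deg c_i\leq d .
\]
View the $c_i$ as binary forms of degree $d$, so that $c_i(\infty)$ means
the coefficient of $Y^d$. Then $\Phi(T,\infty)=h$ has divisor
$\delta_\infty$.

Lemma \ref{onezero} now applies to $\Phi(T,a)$ for every $a\in\PP^1(\Qb)$.
It shows that the forms $c_0$ and $c_1$ have no common zero, so that
$f=c_0/c_1$ has degree $d$. It also shows that, for each $r\in p^\Q$ with
$r<1$, the map $\lambda$ restricts to a bijection of affinoids
\[
\{x\in\X,\ |z(x)|\leq r\}\longrightarrow\{a\in\PP^1,\ |f(a)|\leq r\}.
\]
This map is \'etale. It preserves residue fields, being injective and
$G_E$-equivariant on $\Qb$-points. So it is an open immersion. An open
immersion of affinoids identifies its source with an affinoid subdomain of
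its target \cite[Corollary 8.2.1/4]{BGR}, so a bijective one is an
isomorphism. As $r$ tends to $1$, these affinoids form admissible coverings
of $\X$ and of $\Omega(f)$.
\end{proof}

\section{Complexity and degree}\label{complexity}

\subsection{Standard subsets}

We recall the definitions of \cite[\S\S 3.3 and 4.3]{Roz20}.

\begin{defi}
A connected standard subset is a set $C=\bigcap_DU_D$, where $D$ runs over
a finite family of disks such that the complements of the $U_D$ in
$\PP^1(\Qb)$ are pairwise disjoint. These are the defining disks of $C$. A
standard subset $X$ is a finite disjoint union of connected standard
subsets. Its complexity $\gamma_E(X)$ is the sum of the weights
$\gamma_E(D)$ of the defining disks of all these pieces.
\end{defi}

In other words, $C$ is an open disk or $\PP^1(\Qb)$, with finitely many
disjoint closed disks removed. The pieces of $X$ are its connected
components as a rigid space, so the pieces and their defining disks depend
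only on $X$. Homographies preserve connected standard subsets.

\begin{lemm}\label{preimage}
Let $f\in\Qb(Y)$ be nonconstant. Then $\Omega(f)$ is standard. Its defining
disks satisfy $|f|_D=1$ and $n_D(f)\neq0$, and $\sum_D|n_D(f)|=\deg f$.
\end{lemm}

\begin{proof}
Call a disk $D$ a barrier if $|f|_D\geq1$. Call two points of $\Omega(f)$
equivalent if no set $U_D$, with $D$ a barrier, contains exactly one of
them. This equivalence relation does not depend on the coordinate, so in
studying a class $C$ we may assume that $\infty\in C$. Every point outside
$\Omega(f)$ lies in a small barrier. Hence $C$ is the complement of the
union of the barriers.

Let $b$ be a point of a barrier. By \eqref{gauss}, the function
$r\mapsto|f|_{D(b,r)^+}$ extends continuously to all real $r>0$, and is
piecewise of the form $cr^n$ with $c\in p^\Q$. The exponent just to the
right of $r$ is $n_{D(b,r)^+}(f)$, and the limit at infinity is
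$|f(\infty)|<1$. So there is a largest $r$ at which the function is
$\geq1$. There its value is $1$ and the exponent to the right is negative,
which also gives $r\in p^\Q$.

It follows that every barrier lies in a maximal one, and that a maximal
barrier $D$ is closed, with $|f|_D=1$ and $n_D(f)<0$. The maximal barriers
are disjoint and each contains a pole of $f$, so they are finite in number.
There is at least one, because $f$ has a pole. Thus $C$ is a connected
standard subset, and these are its defining disks.

The divisor of $f$ has degree $0$ and $f$ has no pole in $C$. So the number
of zeros of $f$ in $C$ is the sum of the $|n_D(f)|$ over the defining disks
of $C$. This number is positive, so there are finitely many classes.
Summing over them gives $\deg f$.
\end{proof}

\subsection{The complexity as a minimal degree}

\begin{theo}\label{mindeg}
For $f\in E(Y)$, the set $\Omega(f)$ is standard and defined over $E$, and
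$\gamma_E(\Omega(f))\leq\deg f$. Conversely, every standard subset $X$
defined over $E$ is $\Omega(f)$ for some $f\in E(Y)$ of degree
$\gamma_E(X)$.
\end{theo}

\begin{proof}
Constant functions correspond to $\emptyset$ and $\PP^1(\Qb)$, of
complexity $0$, and we leave these aside. By Lemma \ref{preimage} and
Proposition \ref{disk}(1), each defining disk of $\Omega(f)$ satisfies
$\gamma_E(D)\leq|n_D(f)|$. Summing gives the first assertion.

For the converse, choose $f_D$ as in Proposition \ref{disk}(2) for one disk
in each $G_E$-orbit, and put $f_{\sigma D}=\sigma f_D$. This is consistent
because $f_D$ is fixed by the stabilizer of $D$. Define
\[
f_C=\sum_{D\text{ defining }C}f_D,\qquad \frac1f=\sum_C\frac1{f_C},
\]
where $C$ runs over the components of $X$. At any point, at most one term
of the first sum has absolute value $\geq1$, so $\Omega(f_C)=C$. At any
point, at most one term of the second sum has absolute value $>1$, so
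$\Omega(f)=X$. The function $f$ is fixed by $G_E$ and has degree at most
$\gamma_E(X)$. Equality follows from the first assertion.
\end{proof}

\begin{ex}
For $p=5$, $k=26$ and $\bar\rho=\operatorname{ind}\omega_2$, the locus
computed in \cite[\S 6.2]{Roz20} is $\{0<v_p(x)<2\}\cup\{v_p(x)>2\}$, of
complexity $3$. It is $\Omega(f)$ for $f=Y(Y^2+p^2)/(Y^2+p^4)$.
\end{ex}

\subsection{Comparison with the multiplicity}

\begin{theo}\label{general}
Let $R$ be a curve algebra over $\OO_E$ with generic fiber $\X$. Let
$\lambda:\X\to\PP^1_E$ be an analytic map that is injective on
$\Qb$-points, and let $X=\lambda(\X(\Qb))$. Then $X$ is a standard subset
defined over $E$, and $\lambda:\X\to X$ is an isomorphism. Moreover
$R[1/p]=\A_E(X)$, $R^0=\A^0_E(X)$, and
\[
\gamma_E(X)=\e(\A_E^0(X))\leq\e(R).
\]
\end{theo}

The number $\e(\A^0_E(X))$ is the algebraic complexity $c_E(X)$ of
\cite[\S 4.1]{Roz20}. So the bound holds for both notions of complexity
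used there.

\begin{proof}
By Proposition \ref{noether} and Theorem \ref{image}, there are a finite
unramified extension $E'/E$ and $g\in E'(Y)$ of degree $\e(R)$ such that
$\lambda$ is an isomorphism onto $\Omega(g)$ over $E'$. By Theorem
\ref{mindeg}, $X=\Omega(g)$ is standard and
\[
\gamma_E(X)=\gamma_{E'}(X)\leq\e(R).
\]
The set $X$ is defined over $E$ because $\lambda$ is. The map
$\lambda:\X\to X$ is an isomorphism over $E$, since it becomes one over
$E'$. The two rings are then given by \eqref{dejong}.

The inequality just proved, applied to $R^0$, gives
$\gamma_E(X)\leq\e(R^0)$. For the reverse inequality, write $X=\Omega(f)$
with $f\in E(Y)$ of degree $\gamma_E(X)$. As $X$ is neither empty nor
$\PP^1(\Qb)$, the function $f$ is nonconstant, and $f:X\to\D$ is finite
flat of degree $\gamma_E(X)$. Since $|f|<1$ on $X$, the function $f$ lies
in the Jacobson radical of $R^0$. The characteristic polynomial of an
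element of $R^0$ for this cover has coefficients bounded by $1$, hence in
$\OO_E[[T]]$. So $R^0$ is integral over $\OO_E[[f]]$, and the noetherian
ring $R^0/(\pi_E,f)$ has dimension $0$, hence is finite. Lemma \ref{rank}
gives $\gamma_E(X)\geq\e(R^0)$.
\end{proof}

\subsection{Recognizing a standard subset from points of small degree}

Let $m\geq1$. Let $E_m$ be the smallest unramified extension of $E$ whose
residue field has more than $m$ elements, and $\E_m$ the finite set of
extensions of $E_m$ of degree at most $m$.

\begin{theo}\label{separate}
Let $X$ and $X'$ be standard subsets defined over $E$, of complexity at
most $m$. If $X\cap L=X'\cap L$ for all $L\in\E_m$, then $X=X'$.
\end{theo}

\begin{proof}
Standard subsets are open and closed for the $p$-adic topology, so $X$ and
$X'$ also agree at $\infty$. Write $X=\Omega(f)$ and $X'=\Omega(g)$ with
$f,g\in E(Y)$ of degree at most $m$. By symmetry it is enough to show that,
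if $X\setminus X'$ contains a point $x_0$, then it contains a point of
degree at most $m$ over $E_m$. If $f$ and $g$ are both constant, take $0$.
If only $g$ is constant, take a zero of $f$. If only $f$ is constant, take
a pole of $g$.

Otherwise write $f=P/Q$ and $1/g=P'/Q'$ as quotients of coprime binary
forms, and let $H(u,w)\in E[u,w]$ be the resultant of $P-uQ$ and $P'-wQ'$.
It has degree at most $m$ in $w$, and its zeros in $\Qb^2$ are exactly the
finite pairs of the form $(f(x),1/g(x))$. Scale $H$ so that it is integral
with nonzero reduction $\bar H$. The point $x_0$ shows that $\bar H(0,w)$
vanishes at some element of $\bar\F_p$. Recall that if an integral
polynomial in one variable has nonzero reduction, every root of the
reduction lifts to a root in $\bar\Z_p$.

If $\bar H(0,w)$ is not the zero polynomial, then $H(0,w)$ has an integral
root. This gives $x$ with $f(x)=0$ and $|g(x)|\geq1$. If $\bar H(0,w)$ is
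the zero polynomial, choose $c\in\OO_{E_m}$ such that $\bar H(u,\bar c)$ is
not; at most $m$ residue classes are excluded. Then $H(u,c)$ has a root
with $|u|<1$. This gives $x$ with $1/g(x)=c$ and $|f(x)|<1$. In both cases
$x\in X\setminus X'$, and $x$ has degree at most $m$ over $E_m$.
\end{proof}

\begin{rema}
The fields in $\E_m$ have degree at most $m(1+\log_pm)$ over $E$. The proof
in \cite[\S 4.5]{Roz20} uses fields of degree up to $16m^{11}$.
\end{rema}

\section{Consequences for the deformation rings}\label{appl}

\subsection{The rings}\label{rings}

The setting is that of \cite[\S 5.1]{Roz20}. We keep $k$ and $\bar\rho$ as
in the Introduction. We fix a Galois type $\tau$, that is, a smooth
$2$-dimensional representation of the inertia group $I_{\Q_p}$ or of the
Weil group $W_{\Q_p}$, of one of the following kinds.
\begin{enumerate}
\item $\chi\oplus\chi$ on $I_{\Q_p}$, where $\chi$ extends to $W_{\Q_p}$.
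\item $\chi_1\oplus\chi_2$ on $I_{\Q_p}$, where $\chi_1\neq\chi_2$ and both
extend to $W_{\Q_p}$.
\item For $p>2$, $\chi_1\oplus\chi_2$ on $W_{\Q_p}$, where $\chi_1/\chi_2$
is unramified with value $p$ on a Frobenius element.
\item For $p>2$, an irreducible representation of $W_{\Q_p}$.
\end{enumerate}
We also fix a continuous character $\psi$ lifting $\det\bar\rho$ and
agreeing with $\cyc^{k-1}\det\tau$. Let $E$ be a finite extension of $\Q_p$
with $\F\subset k_E$, over which $\psi$ and the irreducible constituents of
$\tau$ are realized. In case (4) we choose a finite Galois extension
$K/\Q_p$ such that $\tau$ is trivial on $I_K$, and we ask that $E$ contain
its maximal unramified subfield $K_0$. This last condition costs only an
unramified extension of $E$, so it does not affect complexities.

Let $R=R^\psi(k,\tau,\bar\rho)$ be the ring constructed in \cite{Kis08} in
cases (1) and (2), and in \cite[\S 2.3]{Roz15} in cases (3) and (4). We use
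the following known properties. The ring $R$ is an $\OO_E$-flat quotient of
the universal deformation ring of $\bar\rho$. If it is not zero, then
$R[1/p]$ is regular of pure dimension $1$. The $\Qb$-points $x$ of its
generic fiber $\X$ correspond to the deformations $\rho_x$ with determinant
$\psi$ and Hodge--Tate weights $(0,k-1)$ which are potentially crystalline
of inertial type $\tau$ in cases (1) and (2), and potentially semi-stable
with Weil representation $\tau$ in cases (3) and (4).

Call $\bar\rho$ \emph{good} unless $p=3$ and $\bar\rho$ is a twist of an
extension of $1$ by $\omega$. For good $\bar\rho$, the Breuil--M\'ezard
formula \cite{BM,Kis09,Pas15,Pas16,Roz15} states that $e(R/\pi_E)$ equals
an explicit combinatorial integer $\mua(k,\tau,\bar\rho)$.

\subsection{Results}

The following statement is due to Rozensztajn \cite[Theorem 5.3.1]{Roz20}.
We prove it in Section \ref{param}, with the same choice of parameters.

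\begin{prop}\label{parameter}
There is an analytic map $\lambda:\X\to\PP^1_E$ that is injective on
$\Qb$-points. When $\tau$ is trivial and $\psi=\cyc^{k-1}$, it satisfies
$\rho_x\simeq V_{k,\lambda(x)}$.
\end{prop}

Let $X=X^\psi(k,\tau,\bar\rho)$ be the image of $\X(\Qb)$. We now obtain
\cite[Theorem 5.3.3, Proposition 5.3.5 and Theorem 5.3.6]{Roz20}.

\begin{theo}\label{main}
The set $X$ is a standard subset defined over $E$, we have
$R[1/p]=\A_E(X)$, and
\[
c_E(X)=\gamma_E(X)\leq e(R/\pi_E).
\]
For good $\bar\rho$ the right-hand side is $\mua(k,\tau,\bar\rho)$.
Moreover $X=\Omega(f)$ for some $f\in E(Y)$ of degree $\gamma_E(X)$.
\end{theo}

\begin{proof}
If $R=0$ then $X$ is empty. Otherwise $R$ is a local curve algebra with
residue field $k_E$, and we apply Theorems \ref{general} and \ref{mindeg}.
\end{proof}

\begin{coro}\label{fields}
Let $\bar\rho$ be good, and $m=\max(1,\mua(k,\tau,\bar\rho))$. Among the
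standard subsets defined over $E$ of complexity at most $m$, the set $X$ is
characterized by the sets $X\cap L$ for $L\in\E_m$.
\end{coro}

\begin{proof}
Combine Theorems \ref{main} and \ref{separate}.
\end{proof}

\subsection{Crystalline representations}\label{crys}

Take $\tau$ trivial, $\psi=\cyc^{k-1}$, $\det\bar\rho=\omega^{k-1}$ and
$E=W(\F)[1/p]$. Then $R=R(k,\bar\rho)$ and
$X=X(k,\bar\rho)\subset D(0,1)^+$, so Theorem \ref{main} gives Theorems
\ref{A} and \ref{B}.

As in \cite[\S 5.4]{Roz20}, call $\bar\rho$ \emph{nice} if it is
irreducible, or if it is a non-split extension with subcharacter $\beta$
and quotient $\alpha$ such that $\beta/\alpha\notin\{1,\omega\}$. A nice
representation is good. The passage to semi-simplified reductions is the
same as there.

\begin{lemm}\label{ss}
Let $\bar\rho$ be nice.
\begin{enumerate}
\item If $|a|<1$, then $a\in X$ if and only if
$\bar V_{k,a}^{ss}\simeq\bar\rho^{ss}$.
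\item If $|a|=1$, then $a\in X$ if and only if $\bar\rho$ has an unramified
quotient character whose value on an arithmetic Frobenius is $\bar a$.
\end{enumerate}
\end{lemm}

\begin{proof}
In the reducible case $\operatorname{Ext}^1(\alpha,\beta)$ has dimension
$1$, so $\bar\rho$ is the only non-split extension of $\alpha$ by $\beta$.
If $|a|<1$, then $V_{k,a}$ is irreducible. So (1) is clear for irreducible
$\bar\rho$, and follows from Ribet's lemma \cite[Proposition 2.1]{Rib}
otherwise.

If $|a|=1$, then $V_{k,a}$ is a non-split extension whose quotient $\eta$
is unramified, and sends an arithmetic Frobenius to the unit root of
$Y^2-aY+p^{k-1}$. This root reduces to $\bar a$. Every reduction of
$V_{k,a}$ has $\bar\eta$ as a quotient. Scaling the extension class so that
it is integral and indivisible gives a non-split reduction. As the
determinant is fixed, (2) follows.
\end{proof}

Each component of $X$ lies in one residue class. So for nice $\bar\rho$,
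the set of $a\in D(0,1)^-$ with $\bar V_{k,a}^{ss}\simeq\bar\rho^{ss}$ is a
union of components of $X$. It is therefore standard, and obeys the same
bound.

Let $n\geq1$ be an integer such that, for $|a|<1$, the condition $a\in X$
depends only on $a$ modulo $p^n$. Such an integer exists for every $p$: it
suffices that $p^{-n}$ be smaller than the radii of the defining disks. For
odd $p$ an explicit value is known. Put $\ell=\lfloor(k-2)/(p-1)\rfloor$
and $\ell'=\lfloor p(k-1)/(p-1)^2\rfloor$. Then
$\bar V^{ss}_{k,a}\simeq\bar V^{ss}_{k,0}$ if $v_p(a)>\ell$ by \cite{BLZ},
and $\bar V^{ss}_{k,a}\simeq\bar V^{ss}_{k,a'}$ if
$v_p(a-a')>2v_p(a)+\ell'$ by \cite[Theorem A]{Ber}. So $n=2\ell+\ell'+1$
works for all nice $\bar\rho$. As \cite{Ber} assumes $p\neq2$, we claim no
explicit value of $n$ for $p=2$.

\begin{theo}\label{finite}
Let $\bar\rho$ be nice. There is a finite set $\mathcal P\subset D(0,1)^-$,
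depending only on $k$ and $\bar\rho^{ss}$, such that $X(k,\bar\rho)$ can be
recovered from the representations $\bar V_{k,a}^{ss}$ for $a\in\mathcal P$.
\end{theo}

\begin{proof}
Let $m=\max(1,\mua(k,\tau,\bar\rho))$, and let $\mathcal P$ consist of
representatives of $\mathfrak m_L/p^n\OO_L$ for each $L\in\E_m$. By Lemma
\ref{ss}(1) the reductions give $X\cap\mathcal P$, and by the choice of $n$
this gives each $X\cap\mathfrak m_L$. Lemma \ref{ss}(2) supplies the rest
of $X\cap L$, and Corollary \ref{fields} then determines $X$. At most two
nice representations over $\bar\F_p$ share a semi-simplification. Taking
the union of their sets $\mathcal P$, with $\F$ minimal, gives a set that
depends only on $k$ and $\bar\rho^{ss}$.
\end{proof}

\section{Construction of the parameter}\label{param}

It remains to prove Proposition \ref{parameter}. We follow the division
into cases of \cite[\S 7]{Roz20}, and check directly the little that we
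need of the classification of filtered modules in \cite{GM}.

\subsection{Preliminaries}

\begin{lemm}\label{indec}
Each $\rho_x$ is indecomposable, and $\rho_x\simeq\rho_{x'}$ implies
$x=x'$.
\end{lemm}

\begin{proof}
Scale a nonzero equivariant map $\rho_x\to\rho_{x'}$ so that it is integral
with nonzero reduction. This reduction is an endomorphism of $\bar\rho$,
hence a scalar, which we may take to be $1$. The map is then an isomorphism
of deformations, so $x=x'$. In particular every nonzero endomorphism of
$\rho_x$ is invertible.
\end{proof}

Let $K/\Q_p$ be a finite Galois extension such that $\tau$ is trivial on
$I_K$, with group $G$ and maximal unramified subfield $K_0$. The space $\X$
is reduced, and the $\rho_x$ are semi-stable over $K$ with constant
weights. So \cite[Th\'eor\`emes B and C]{BC} and \cite[Theorems 5.1.2 and
5.1.7]{Bel} provide the following objects:
\begin{itemize}
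\item a $(\varphi,N,G)$-module $\M$, locally free of rank $2$ over
$K_0\otimes_{\Q_p}\OO_\X$, whose fiber $\M_x$ is
$(B_{\mathrm{st}}\otimes\rho_x)^{G_K}$;
\item a line subbundle $\Fl$ of the rank $2$ vector bundle
$\M_\dR=(K\otimes_{K_0}\M)^G$, whose fiber $\Fl_x$ is the nontrivial step
of the Hodge filtration.
\end{itemize}
The jumps of the filtration are $1-k$ and $0$. The filtered module $\M_x$
is weakly admissible, and its determinant is fixed by $\psi$. Fontaine's
functor is fully faithful \cite{Fon}, so by Lemma \ref{indec} the filtered
module $\M_x$ is indecomposable and determines $x$. Thus we need an
analytic map $\lambda$ such that $\lambda(x)$ determines $\M_x$ up to
isomorphism.

A smooth character of $I_{\Q_p}$ that extends to $W_{\Q_p}$ factors through
some $\Gal(\Q_p(\mu_{p^j})/\Q_p)$. After a twist defined over $E$, we may
therefore take $K=\Q_p$ in cases (1) and (3). In case (2) we take
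$K=\Q_p(\mu_{p^j})$, so that $K_0=\Q_p$.

\subsection{Scalar types}

Here $N=0$, and we put $\lambda=\tr(\varphi^{-1})$. Suppose that $\Fl_x$ is
stable under $\varphi$. By weak admissibility its eigenvalue has valuation
$\geq0$, so the other eigenvalue has valuation $\leq1-k<0$. The two
eigenlines then decompose $\M_x$, which is impossible. So if $v$ generates
$\Fl_x$, then $(v,\varphi v)$ is a basis of $\M_x$. The matrix of $\varphi$
in this basis depends only on $\det\varphi$, which is fixed, and on
$\tr\varphi=\lambda(x)\det\varphi$. When $\psi=\cyc^{k-1}$, the Frobenius
of the dual of $\M_x$ has characteristic polynomial
$Y^2-\lambda(x)Y+p^{k-1}$, so $\rho_x\simeq V_{k,\lambda(x)}$.

\subsection{Principal series types}

Again $N=0$. The action of $G$ splits $\M$ into two isotypic line bundles
$\M_1$ and $\M_2$, which are stable under $\varphi$. Let $\lambda$ be the
function by which $\varphi^{-1}$ acts on $\M_1$. Together with the
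determinant, $\lambda(x)$ determines the $(\varphi,G)$-module $\M_x$. By
indecomposability, $\Fl_x$ is neither of the two lines
$(K\otimes\M_{i,x})^G$. The diagonal automorphisms of $\M_x$ permute all
the other lines transitively, so $\lambda(x)$ determines the filtered
module.

\subsection{Special types}

The eigenvalues of $\varphi$ are constants $pc$ and $c$ in $E$, with
$v_p(c)=-k/2$. Let $\M_1$ and $\M_2$ be the corresponding line bundles. The
relation $N\varphi=p\varphi N$ gives $N\M_1\subset\M_2$ and $N\M_2=0$. As
$v_p(c)<0$, weak admissibility gives $\Fl_x\neq\M_{2,x}$. So if $v_1+v_2$
is a local generator of $\Fl$, with $v_i\in\M_i$, then $v_1$ generates
$\M_1$. The sections $v_2$ and $Nv_1$ of $\M_2$ have no common zero,
because $\M_x$ would be decomposable at such a point. Hence
\[
\lambda=(-v_2:Nv_1)
\]
is a well-defined map $\X\to\PP^1_E$; it is Fontaine's
$\mathcal L$-invariant. In a basis made of $v_1$ and a generator of
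$\M_{2,x}$, the filtered module is described by the coordinates of $v_2$
and $Nv_1$. Changing the generator multiplies both by an arbitrary nonzero
scalar, so only $\lambda(x)$ matters.

\subsection{Irreducible types}

Here $N=0$, since its kernel is a nonzero subrepresentation of $\tau$. As
$K_0\subset E$, the representation $\tau$ corresponds to a
$(\varphi,G)$-module $\Delta$ over $K_0\otimes_{\Q_p}E$ under the
equivalence of \cite[Proposition 4.1]{BS}. Each $\M_x$ is isomorphic to
$\Delta\otimes_E\Qb$, and by Schur's lemma the maps between them form a
line.

The maps of $(\varphi,G)$-modules $\Delta\otimes_E\OO_\X\to\M$ form the
kernel of a map of vector bundles, whose kernel on each fiber thus has
dimension $1$. As $\X$ is reduced, they form a line subbundle. A local
generator is an isomorphism $\Delta\otimes_E\OO_\X\simeq\M$, unique up to a
unit. It turns $\Fl$ into a line subbundle of $\Delta_\dR\otimes_E\OO_\X$
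that does not depend on the generator, where
$\Delta_\dR=(K\otimes_{K_0}\Delta)^G$ has dimension $2$ over $E$ by Galois
descent. This subbundle defines
$\lambda:\X\to\PP(\Delta_\dR)\simeq\PP^1_E$. The point $\lambda(x)$ is the
filtration itself, so it determines $\M_x$. This completes the proof of
Proposition \ref{parameter}.

\end{document}
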